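\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\dfn}[1]{\emph{#1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F_2}
\newcommand{\Zb}{\overline{\Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\title{Finitely generated and finitely presented automorphism groups of subshifts with undecidable word problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Finitely generated automorphism groups with undecidable word problem}
\institute{}
\begin{document}
\maketitle
\begin{abstract}
For every computably enumerable degree, we build a two-dimensional subshift of
finite type whose whole automorphism group is finitely generated and has a word
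problem of that degree. This answers a question of Guillon, Jeandel, Kari and
Vanier. In dimension three, the whole group can be finitely presented with
undecidable word problem.
\end{abstract}

A subshift of finite type (SFT) is the set of colorings of $\Z^d$ that obey
finitely many local rules. Its automorphisms, the homeomorphisms that commute
with the shifts, form a countable group. Exhibiting subgroups of this group is
usually much easier than describing all of it.

In dimension $1$, its finitely generated subgroups have decidable word
problem~\cite{blr}. Guillon, Jeandel, Kari and Vanier~\cite{gjkv} proved that in
dimension $2$ the Turing degrees of these word problems are exactly the
computably enumerable ones. They do not determine the ambient group, and they
ask whether it can be controlled so as to be finitely generated. The later work
on word problems that we know of also deals with subgroups: Salo found
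co-NP-complete and PSPACE-hard word problems over full shifts on various
groups~\cite{saloconj,saloword}. For subshifts that need not be of finite type,
whole automorphism groups have been prescribed, for instance
in~\cite{pavlov,saloschraudner}.

We answer the question positively, in dimension $2$ and for every computably
enumerable degree, even for positive reducibility (Corollary~\ref{c:fg}). We then
go from finite generation to finite presentation (Corollary~\ref{c:fp}): there
is a three-dimensional SFT whose whole automorphism group is finitely presented
and has a $\Sigma^0_1$-complete word problem, and there is a two-dimensional SFT
whose automorphism group has a subgroup of this kind.

Both results rest on a realization theorem (Theorem~\ref{t:real}). It turns
groups of controlled permutations, of the kind used in~\cite{gjkv}, into whole
automorphism groups, up to a direct factor made of the shifts.

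\section{Preliminaries}
We write $\F$ for the field with two elements, $\Zb$ for the compact space
$\Z\cup\{\pm\infty\}$, and $\nu_2(N)$ for the exponent of $2$ in $N$.

\subsection{Computability}
We write $S\le_mT$ for many-one reducibility. The set $S$ is
\dfn{positive-reducible} to $T$, written $S\le_pT$, if some algorithm turns each
input into a finite list of finite sets, in such a way that the input lies in $S$
exactly when some set of the list is included in $T$. This relation is
transitive, follows from $\le_m$, and implies Turing reducibility.

Our model of computation is a variant of Conway's~\cite{conway}.
\begin{definition}
A \dfn{Conway system} consists of an integer $P\ge2$, a finite set $Q$, a state
$q_0\in Q$, and a partial map $\tau:Q\times\{0,\dots,P-1\}\to Q\times\N$ such that
$\tau(q_0,\cdot)$ is total and $\tau(q,b)=(q',a)$ implies $a>P$ and $P\mid ab$.
For $N\ge1$, the \dfn{successor} of $(q,N)$ is $(q',aN/P)$, where
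$\tau(q,N\bmod P)=(q',a)$. If this value of $\tau$ is undefined, there is no
successor. Iterating gives the \dfn{run} from $(q,N)$, along which $N$ strictly
increases.
\end{definition}

\begin{lemma}\label{l:conway}
For every computably enumerable $S\subset\N$, there is a Conway system in which
the run from $(q_0,N)$ is finite if and only if $\nu_2(N)\in S$.
\end{lemma}
\begin{proof}
Take a deterministic counter machine~\cite{minsky} that makes at least one step,
clears all counters but the first, and then halts if and only if the first
counter holds an element of $S$. Store the counters as the exponents in $N$ of
primes $p_1=2,p_2,\dots,p_k$, and let $P=p_1\cdots p_k$. Zero tests depend only on
$N\bmod P$. A step multiplies $N$ by $1$, by $p_i$, or, only when $p_i\mid N$, by
$1/p_i$. Multiplying moreover by a fixed prime larger than every $p_i$ ensures
$a>P$.
\qed\end{proof}

\subsection{Groups}
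Commutators are $[g,h]=ghg^{-1}h^{-1}$. The \dfn{word problem} of a finitely
generated group is the set of words in the generators and their inverses that
represent the identity. Its many-one degree does not depend on the finite
generating set.

For a ring $R$, the \dfn{Steinberg group} $\St_5(R)$ has generators $x_{ij}(f)$,
for $f\in R$ and $i\ne j$ in $\{1,\dots,5\}$, and relations
\begin{gather*}
x_{ij}(f)x_{ij}(g)=x_{ij}(f+g),\qquad
[x_{ij}(f),x_{kl}(g)]=1\quad(j\ne k,\ i\ne l),\\
[x_{ij}(f),x_{jk}(g)]=x_{ik}(fg)\quad(i\ne k).
\end{gather*}
We use two classical facts.
\begin{enumerate}
\item Every finite group is the automorphism group of a finite connected simple
graph with at least three vertices (Frucht~\cite{frucht}).
\item Sending $x_{ij}(f)$ to the corresponding elementary matrix gives an
isomorphism $\St_5(\F)\cong\SL_5(\F)$ (Steinberg~\cite[\S6]{steinberg}).
\end{enumerate}

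\subsection{Subshifts}
Shifts act on colorings of $\Z^n$ by $\sigma^v(x)_w=x_{v+w}$. A \dfn{subshift} is
a closed shift-invariant set of colorings by a finite alphabet. Its
\dfn{colanguage} is the set of finite patterns that occur in none of its
configurations, and $[p]$ is the cylinder defined by the pattern $p$. Continuous
shift-commuting maps are given by local rules~\cite{hedlund}.

Let $U$ be a nonempty subshift over $\Z^n$ and $A$ a finite group. The continuous
maps $U\to A$ form a group $C(U,A)$ under pointwise product. We set
\[G(U,A)=C(U,A)\rtimes\Z^n,\]
where $v$ acts by $\alpha\mapsto\alpha\circ\sigma^v$. The next lemma is the
commutator argument of~\cite{gjkv} in this notation; see
also~\cite{barrington,bks}.

\begin{lemma}\label{l:wp}
If $A$ is nontrivial and perfect, then $G(U,A)$ is finitely generated. The
colanguage of $U$ is many-one-reducible to its word problem, which is in turn
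positive-reducible to the colanguage. The same holds for $\Z^d\times G(U,A)$.
\end{lemma}
\begin{proof}
For $g\in A$ and $C$ clopen, let $g_C$ equal $g$ on $C$ and $1$ elsewhere. Take as
generators a basis of $\Z^n$ and the $g_{[p]}$ with $p$ a single letter at the
origin. Since $[g_C,h_{C'}]=[g,h]_{C\cap C'}$ and $A$ is perfect, an induction on
the support computes a word for $g_{[p]}$, for every pattern $p$. These elements
generate $C(U,A)$. For $g\ne1$, we have $g_{[p]}=1$ exactly when $p$ is in the
colanguage.

Conversely, from a word we compute its component in $\Z^n$ and a local rule for
its component in $C(U,A)$. The word is trivial if and only if the former is zero
and the finitely many patterns on which the rule differs from $1$ are all in the
colanguage. A direct factor $\Z^d$ only adds a decidable test.
\qed\end{proof}

\subsection{Planes}
Let $d\ge2$. A \dfn{form} is a surjective homomorphism $\lambda:\Z^d\to\Z$. The
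\dfn{$\lambda$-plane} with \dfn{position} $c\in\Zb$ is the indicator of
$\{v\mid\lambda(v)\ge c\}$. The $\lambda$-planes form an SFT, defined by being
constant along $\ker\lambda$ and nondecreasing along one vector of value $1$. We
identify it with $\Zb$, on which $\sigma^v$ acts by $c\mapsto c-\lambda(v)$.

Two configurations are \dfn{$\lambda$-close} if $\lambda$ is bounded on the set of
cells where they differ.
\begin{remark}\label{r:planes}~\begin{enumerate}
\item For a fixed integer $e$, whether $\lambda(v)-c=e$ can be read in a bounded
window around $v$.
\item Automorphisms preserve $\lambda$-closeness.
\item Two $\lambda$-planes are $\lambda$-close if and only if their positions are
equal or both finite. If $\mu\ne\pm\lambda$, two $\lambda$-close $\mu$-planes are
equal.
\end{enumerate}\end{remark}

\section{The whole group can be prescribed}\label{s:real}
In this section $d=n+1\ge2$. Cells are written $(i,j)$, with
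$i=(i_1,\dots,i_n)\in\Z^n$ and $j\in\Z$. A \dfn{row} is obtained by fixing $j$.

\begin{definition}
A subshift $U$ over $\Z^n$ is \dfn{checkable} if there are SFTs $K\subset\Omega$
over $\Z^n$, an automorphism $F$ of $\Omega$, and a letter-to-letter map $\pi$
defined on $\Omega$, such that
\[\pi\circ F=\pi\qquad\text{and}\qquad U=\pi(K_\infty),\quad\text{where }
K_\infty=\bigcap_{j\in\Z}F^j(K).\]
\end{definition}
\begin{remark}\label{r:check}~\begin{enumerate}
\item\label{i:sft} Every SFT is checkable, with $F$ and $\pi$ the identity.
\item\label{i:half} If $F^j(y)\in K$ for all $j\ge0$, then every limit point of
this half-orbit lies in $K_\infty$, so $\pi(y)\in U$. The same holds for $j\le0$.
\end{enumerate}\end{remark}

Our aim is to realize $G(U,A)$ for every checkable $U$. We first build an SFT on
which this group acts, and then remove the other automorphisms by adding planes.
The property that makes this possible is the following; its first half is a weak
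form of expansiveness in the sense of Boyle and Lind~\cite{boylelind}.

\begin{definition}
A subshift $W$ over $\Z^d$ is \dfn{$\lambda$-rigid} if
\begin{description}
\item[(R1)] any two $\lambda$-close configurations of $W$ are equal, and
\item[(R2)] every continuous map $W\to\Z$ that is invariant under the shifts by
$\ker\lambda$ is constant.
\end{description}
\end{definition}

\begin{lemma}\label{l:planes}
Let $(\lambda_k)_{k\in I}$ be finitely many forms, pairwise distinct up to sign,
and let $W$ be a nonempty subshift that is $\lambda_k$-rigid for every $k$. Let
$X\subset W\times\Zb^I$ be a subshift, where coordinate $k$ is a
$\lambda_k$-plane. Assume that:
\begin{enumerate}
\item\label{i:one} $X$ contains every point with at most one finite position;
\item\label{i:cof} in any point of $X$, any one position can be replaced by any
integer, with finitely many exceptions, without leaving $X$.
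\end{enumerate}
Then every automorphism of $X$ has the form $(w,c)\mapsto(g(w),c+\delta)$, with
$g\in\Aut(W)$ and $\delta\in\Z^I$.
\end{lemma}
\begin{proof}
Let $f\in\Aut(X)$. By (R1) and Remark~\ref{r:planes}, two distinct points of $X$
are $\lambda_k$-close exactly when they differ only in $c_k$ and this position is
finite in both. By Point~\ref{i:cof}, $c_k$ is therefore finite exactly when the
point is $\lambda_k$-close to another one. So $f$ preserves the finiteness of
$c_k$.

Moreover, changing one finite value of $c_k$ into another affects only coordinate
$k$ of the image. By Point~\ref{i:cof} and continuity, this extends to the values
$\pm\infty$, which are always allowed because $X$ is closed. Sending the positions
to $+\infty$ one at a time, we obtain
\[f(w,c)=\big(g(w),(f_k(w,c_k))_{k\in I}\big),\]
where, by Point~\ref{i:one}, $g$ is continuous on $W$ and $f_k$ is continuous on
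$W\times\Zb$.

The map $w\mapsto f_k(w,0)$ is integer-valued and invariant under $\ker\lambda_k$.
By (R2) it is a constant $\delta_k$. Commutation with the shifts gives
$f_k(w,c_k)=c_k+\delta_k$ for finite $c_k$, hence for all $c_k$ by continuity.
Finally, $g$ commutes with the shifts, and the same argument applied to $f^{-1}$
provides its inverse.
\qed\end{proof}

Fix a nonempty checkable $U$, with data $\Omega,K,F,\pi$, and a common radius
$\rho\ge1$ for $F$ and $F^{-1}$ in the sup norm. Fix a finite group $A$, and a
graph $H=(V,E)$ given by Frucht's theorem, with $\Aut(H)=A$. Let $W$ be the
subshift over $\Z^d$ with the following layers.
\begin{enumerate}
\item A $j$-plane with position $r$, called the \dfn{cut}. Rows $j\ge r$ are
\dfn{upper} and rows $j<r$ are \dfn{lower}.
\item Rows $(y_j)_{j\in\Z}$. The upper rows lie in $K$. The lower rows either all
lie in $K$ or are all filled with a new \dfn{blank} symbol. For two consecutive
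nonblank rows, we require $y_{j+1}=F(y_j)$ if they are on the same side of the
cut, and only $\pi(y_{j+1})=\pi(y_j)$ otherwise.
\item For $1\le k\le n$, an $i_k$-plane with position $t_k$. No cell with
$i_k=t_k$ is blank.
\item If $t=(t_1,\dots,t_n)$ is finite, \dfn{labels} on the cells $(t,j)$. All the
lower ones carry the same vertex $v\in V$, all the upper ones carry the same edge
$e\in E$, and $v\in e$ if $r$ is finite. No other cell has a label.
\end{enumerate}
These conditions are local, so $W$ is an SFT. If some $t_k$ is finite, then no row
is blank. In that case $u=\pi(y_j)$ does not depend on $j$, and it belongs to $U$
by Point~\ref{i:half} of Remark~\ref{r:check}.

Call a form $\lambda(i,j)=\langle a,i\rangle-mj$ \dfn{shallow} if $a\ne0$ and
$m>\rho\|a\|_1$.

\begin{lemma}\label{l:rigid}
$W$ is $\lambda$-rigid for every shallow form $\lambda$.
\end{lemma}
\begin{proof}
For (R1), take two $\lambda$-close configurations. They have the same $r$ and $t$
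by Remark~\ref{r:planes}. Since $m\ne0$, they agree far up and far down each
vertical line, so they have the same labels and the same blank rows. If $(i,j)$ is
upper, then $y_j=F^{-\ell}(y_{j+\ell})$ for every $\ell\ge0$. Its symbol is thus
determined by the cells $(i',j+\ell)$ with $\|i'-i\|_\infty\le\rho\ell$. On these
cells $\lambda\le\lambda(i,j)-\ell(m-\rho\|a\|_1)$, so the two configurations
agree on them for large $\ell$. Nonblank lower cells are treated symmetrically.

For (R2), let $\varphi$ be continuous and invariant under $\ker\lambda$. None of
$i_1,\dots,i_n,j$ vanishes identically on $\ker\lambda$, so we can choose
$z\in\ker\lambda$ with no zero coordinate. The value $\varphi(w)$ equals the value
at any limit point of $(\sigma^{\ell z}w)_{\ell\ge0}$, and in such a limit point
$r$ and all the $t_k$ are infinite. It is therefore enough to compare
configurations of this kind. We write them $(y,r,t)$, where either
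$y\in K_\infty$ stands for the rows $F^j(y)$, or $y$ is blank and $r=+\infty$.

If some configuration is asymptotic under $\sigma^z$ to $w'$ in one direction and
to $w''$ in the other, then $\varphi(w')=\varphi(w'')$; we say that it
\dfn{links} them. Let $y\in K_\infty$ and $t\in\{\pm\infty\}^n$. The configuration
with rows $F^j(y)$ and $r=0$ links $(y,+\infty,t)$ and $(y,-\infty,t)$. After its
lower rows are made blank, it links $(\mathrm{blank},+\infty,t)$ and
$(y,-\infty,t)$. Hence $\varphi(y,r,t)$ depends only on $t$. Finally, setting
$t_k=0$ in $(y,-\infty,t)$, with any label if $n=1$, links the two signs of $t_k$.
\qed\end{proof}

\begin{theorem}\label{t:real}
For every nonempty checkable subshift $U$ over $\Z^n$ and every finite group $A$,
there is an SFT $X$ over $\Z^{n+1}$ such that
\[\Aut(X)\cong\Z^{n+1}\times G(U,A),\]
where the first factor is the group of shifts.
\end{theorem}
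\begin{proof}
\emph{The subshift.} Fix an odd integer $M>2\rho$ and set, for $1\le k\le n$,
\begin{align*}
\lambda_k&=i_k-Mj,&\lambda_d&=i_1-(M+1)j,\\
\mu_k&=2i_k-Mj,&\lambda_0&=\lambda_1+\dots+\lambda_d.
\end{align*}
These are shallow forms, pairwise distinct up to sign, and
$(\lambda_1,\dots,\lambda_d):\Z^d\to\Z^d$ is a bijection. Add to $W$ one plane for
each of them, with position $c_k$ for $\lambda_k$ and $s_k$ for $\mu_k$. Encode
injectively by integers the symbols of the first two layers of $W$, and let
$\kappa(w,p)$ be the code found in $w$ at the cell $p$. The subshift $X$ is
obtained by \dfn{excluding} the points in which one of the following holds.
\begin{enumerate}
\item[(a)] $c_0,\dots,c_d$ are finite and $c_0-(c_1+\dots+c_d)=\kappa(w,p)$, where
$p$ is the cell such that $\lambda_k(p)=c_k$ for $1\le k\le d$.
\item[(b)] For some $k\le n$, the positions $s_k,c_k,t_k$ are finite and
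$s_k-c_k=t_k$.
\end{enumerate}
Condition (a) reads $c_0-\lambda_0(p)=\kappa(w,p)$, which is visible near $p$.
Since $\mu_k=\lambda_k+i_k$, condition (b) holds exactly when some cell $p$ with
$i_k=t_k$ satisfies $0\le\lambda_k(p)-c_k=\mu_k(p)-s_k<M$. So $X$ is an SFT. Each
condition involves at least two of the new positions, and excludes finitely many
values of any one of them when everything else is fixed. By Lemma~\ref{l:rigid},
Lemma~\ref{l:planes} applies to $X$.

\smallskip\emph{The expected automorphisms.} For $a\in\Z^n$, let $\theta^a$ add
$a$ to both $t$ and $s=(s_1,\dots,s_n)$, carrying the labels along. For
$\alpha\in C(U,A)$, let $\Phi_\alpha$ apply the graph automorphism
$\alpha(\sigma^tu)$ to the labels, if there are any. These maps are automorphisms
of $X$, and
\[\Phi_\alpha\Phi_\beta=\Phi_{\alpha\beta},\qquad
\theta^{-a}\Phi_\alpha\theta^a=\Phi_{\alpha\circ\sigma^a}.\]
The product $\sigma^z\theta^a\Phi_\alpha$ determines $z$ through its action on
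$c_1,\dots,c_d$, then $a$ through its action on $s$, then $\alpha$ through its
action on the labels. These products thus form a copy of $\Z^d\times G(U,A)$. We
must show that there is no other automorphism.

\smallskip\emph{Only the labels can change.} Let $f\in\Aut(X)$. By
Lemma~\ref{l:planes}, $f$ acts by some $g\in\Aut(W)$ and translates the new
planes. After composing with a shift and with some $\theta^a$, we may assume that
it fixes $c_1,\dots,c_d$ and $s$, and adds some integer $\delta$ to $c_0$. The
same formula defines a bijection of the product of $W$ with all the planes. This
bijection preserves $X$, hence also the set of excluded points.

Take every $s_k$ infinite. Then (a) yields $\kappa(g(w),p)=\kappa(w,p)+\delta$ for
all $w$ and $p$. As $g$ is bijective and $\kappa$ has finitely many values,
$\delta=0$. So $g$ preserves the cut and the rows.

Now take only $c_k$ and $s_k$ finite. Then (b) shows that $t_k$ is finite in
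$g(w)$ exactly when it is finite in $w$, and that it then has the same value. The
$i_k$-planes of $w$ and $g(w)$ consequently agree at every cell or at none. The
indicator of agreement is continuous and shift-invariant, hence constant by (R2),
and it equals $1$ when $t_k$ is finite. So $g$ preserves $t$.

\smallskip\emph{The action on the labels.} Since $g$ commutes with the shifts, it
suffices to consider $t=0$. Let $y\in K_\infty$ and take the rows $F^j(y)$. For
$r=+\infty$, the map $g$ acts on the label by a permutation $\alpha_y$ of $V$. For
$r=-\infty$, it acts by a permutation $\beta_y$ of $E$. Both are locally constant
in $y$, and both are $F$-invariant because $g$ commutes with the vertical shift.

Let $w$ be any configuration with $t=0$. Shifting it vertically and passing to
the limit gives the following rule.
\begin{itemize}
\item[$(*)$] The map $g$ acts on the vertex label of $w$ by $\alpha_y$, for any
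limit point $y$ of the lower rows as $j\to-\infty$. It acts on the edge label by
$\beta_{y'}$, for any limit point $y'$ of the upper rows as $j\to+\infty$.
\end{itemize}
Given $y,y'\in K_\infty$ with $\pi(y)=\pi(y')$, apply $(*)$ with $r=0$, lower rows
$F^j(y)$ and upper rows $F^j(y')$. By $F$-invariance and continuity, the labels
$(v,e)$ become $(\alpha_y(v),\beta_{y'}(e))$. Every incident pair is allowed as
labels, so $(\alpha_y,\beta_{y'})$ permutes the incident pairs. This means that
$\alpha_y\in\Aut(H)$ and that $\beta_{y'}$ is its action on the edges.

In a connected graph with at least three vertices, an automorphism is determined
by its action on the edges. Fixing $y'$ and varying $y$, we get
$\alpha_y=\alpha(\pi(y))$ for some map $\alpha:U\to A$. This map is continuous,
because $\pi:K_\infty\to U$ is a quotient map. By $(*)$ again, $f=\Phi_\alpha$.
\qed\end{proof}

\section{Finitely generated groups of every degree}
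Theorem~\ref{t:real} reduces the two-dimensional problem to finding checkable
subshifts over $\Z$ with a prescribed colanguage. We write a run of a Conway
system as a sequence of widths, and compare consecutive widths by means of
bouncing particles. Similar signals are common in simulations of counter
machines by SFTs; see for instance~\cite{salotorma}.

\begin{theorem}\label{t:check}
For every computably enumerable $S\subset\N$, there is a nonempty checkable
subshift $U$ over $\Z$ whose colanguage is positive-equivalent to $S$.
\end{theorem}
\begin{proof}
Take the Conway system of Lemma~\ref{l:conway}.

\smallskip\emph{Zones.} A \dfn{base configuration} cuts $\Z$ into finite or
infinite intervals, called \dfn{zones}, by \dfn{walls} placed between cells. Each
cell records its adjacent walls and the \dfn{type} of its zone, which is either
$\bot$ or a pair $(q,b)$ in the domain of $\tau$. In a zone of type $(q,b)$, the
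cells also carry residues modulo $P$. These increase by $1$ from left to right,
and equal $1$ just after a wall and $b$ just before a wall. If such a zone is
finite, its width is thus congruent to $b$. The types on the left and on the
right of a wall must be either $\bot$ and $(q_0,b')$, or $(q,b)$ and $(q',b')$,
where $q'$ is the state given by $\tau(q,b)$.

\smallskip\emph{Clocks.} A \dfn{clock} of \dfn{pace} $p$ fills a zone with marks
$\mathtt L,\mathtt R$ and \dfn{particles} $(\varepsilon,c)$, where
$\varepsilon=\pm1$ and $0\le c<p$. Writing $\bullet$ for a particle, the allowed
pairs of neighbors are $\mathtt{LL}$, $\mathtt L\bullet$, $\bullet\mathtt R$ and
$\mathtt{RR}$. There is no $\mathtt R$ just after a wall and no $\mathtt L$ just
before a wall. A finite zone therefore contains exactly one particle, and an
infinite zone at most one.

In one step, $(\varepsilon,c)$ becomes $(\varepsilon,c+1)$ if $c<p-1$. The
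particle $(\varepsilon,p-1)$ moves by $\varepsilon$ and becomes
$(\varepsilon,0)$, and the marks are updated accordingly. The exception is when
it faces a wall: we then say that it \dfn{strikes} the wall, and it becomes
$(-\varepsilon,0)$ without moving. This step and its inverse are local. In a zone
of width $N$, the step is a cycle of length $2pN$, during which each wall is
struck once. In an infinite zone, a whole orbit contains at most one strike.

Let $\Omega$ be the SFT of base configurations in which each zone of type $(q,b)$,
with $\tau(q,b)=(q',a)$, carries an \dfn{incoming} clock of pace $P$ and an
\dfn{outgoing} clock of pace $a$. Let $F$ advance all clocks by one step, and let
$\pi$ erase them. Define $K\subset\Omega$ by one condition at every wall whose
left zone is not of type $\bot$: the outgoing clock on the left strikes the wall
if and only if the incoming clock on the right does. Set $U=\pi(K_\infty)$.

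\smallskip\emph{Description of $U$.} Suppose that the run $(q_\ell,N_\ell)_\ell$
from $(q_0,N)$ is infinite. Let $u_N$ consist of a zone of type $\bot$, followed
by zones of types $(q_\ell,N_\ell\bmod P)$ and widths $N_\ell$. We claim that $U$
consists of the shifts of the $u_N$ and of the base configurations with at most
one wall.

The latter are in $U$, since their clocks can be chosen without particles. In
$u_N$, the two clocks compared at a wall have the same period $2aN_\ell=2PN_{\ell+1}$,
and no clock is compared at two walls. They can therefore all be synchronized.

Conversely, let $u\in U$ have a finite zone. Its clocks strike infinitely often,
so each neighboring zone is finite or of type $\bot$, and the one on the right is
not of type $\bot$. Two adjacent finite zones of widths $N$ and $N'$ strike their
common wall at the same times, whence $2aN=2PN'$. So the zones to the right follow
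an infinite run. To the left the widths strictly decrease, so a zone of type
$\bot$ is reached, and it is followed by the state $q_0$. This proves the claim.

\smallskip\emph{The colanguage.} By Lemma~\ref{l:conway}, $k\in S$ if and only if
the colanguage contains the word made of a cell of type $\bot$ followed by a whole
zone with state $q_0$ and width $2^k$.

For the other reduction it suffices to treat words, because a pattern is in the
colanguage exactly when all its completions to a fixed interval are. A word $w$
showing at most one wall occurs in $U$ if and only if it occurs in a base
configuration with at most one wall, which is decidable. A word $w$ showing two
walls contains a whole finite zone. It can then only occur in some $u_N$ with
$N\le|w|$, and it cannot go past the first finite zone wider than $|w|$. For each
$N\le|w|$, follow the run from $(q_0,N)$ up to that zone, discarding $N$ if the
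run stops earlier. Let $J$ be the set of those $N$ for which $w$ occurs in the
part of $u_N$ so computed. Then $w$ is in the colanguage if and only if
$\{\nu_2(N)\mid N\in J\}\subset S$.
\qed\end{proof}

\begin{corollary}\label{c:fg}~\begin{enumerate}
\item For every computably enumerable set $S$, there is a 2D SFT $X$ such that
$\Aut(X)$ is finitely generated and its word problem is positive-equivalent
to~$S$.
\item The Turing degrees of the word problems of the finitely generated groups of
the form $\Aut(X)$, with $X$ a 2D SFT, are exactly the computably enumerable
degrees.
\end{enumerate}\end{corollary}
This answers the last question of~\cite{gjkv}.
\begin{proof}~\begin{enumerate}
\item Apply Theorem~\ref{t:real} to the subshift of Theorem~\ref{t:check} and to
the alternating group $A_5$, then use Lemma~\ref{l:wp}.
\item Every computably enumerable degree occurs by the previous point. These word
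problems are always computably enumerable~\cite[Corollary~1]{gjkv}.
\qed\end{enumerate}\end{proof}

\section{Finitely presented groups with hard word problem}
We now look for a 2D SFT $U$ with undecidable colanguage such that $G(U,A)$ is
finitely presented. For $a\ge1$, let
\[L_a=\big\{x\in\F^{\Z^2}\ \big|\ x_{(i,j+1)}=x_{(i,j)}+x_{(i+a,j)}
\text{ for all }i,j\big\},\]
so that $L_1$ is Ledrappier's subshift~\cite{ledrappier}. An SFT is
\dfn{triangular} if it is included in a finite product of subshifts $L_a$.

Three-term relations of this kind allow infinitely many commutation relations to
be derived from finitely many. This idea is due to Baumslag~\cite{baumslag}, and
its geometric form to Bieri and Strebel~\cite{bieristrebel}.
Kharlampovich~\cite{kharlampovich} combined it with counter machines to obtain a
finitely presented solvable group with undecidable word problem. To use it for
$C(U,A)$, we need a condition on \emph{pairs} of generators that forces all the
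other relations. We obtain one from commutator calculus in Steinberg groups, in
the manner of Krsti\'c and McCool~\cite{krstic}.

\subsection{Finite presentations}
A \dfn{family} in a group is a tuple $a=(a_{ij})$ of its elements, indexed by
$i\ne j$ in $\{1,\dots,5\}$. Write $a\perp b$ if $[a_{ij},b_{kl}]=1$ whenever
$j\ne k$ and $i\ne l$. Call $a$ and $b$ \dfn{compatible} if $a\perp b$ and if, for
all $i\ne k$, the commutators $[a_{ij},b_{jk}]$ and $[b_{ij},a_{jk}]$, for
$j\notin\{i,k\}$, all have the same value. In that case we call this value
$(ab)_{ik}$, and we set $(a+b)_{ij}=a_{ij}b_{ij}$. Both operations are
commutative. The family $\zero$ with trivial entries is compatible with every
family. A set of families is \dfn{compatible} if any two of its members, equal or
not, are compatible.

\begin{lemma}\label{l:ring}~\begin{enumerate}
\item\label{i:perp} If $a,b$ are compatible, $a\perp c$ and $b\perp c$, then
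$a+b\perp c$ and $ab\perp c$.
\item\label{i:three} Suppose that $a\perp a$, $b\perp b$, $c\perp c$, and that the
pairs $(a,b)$, $(b,c)$, $(a,c)$ are compatible. Then $a+b$ and $ab$ are compatible
with $c$, and we have $(a+b)c=ac+bc$ and $(ab)c=a(bc)$.
\item\label{i:closure} The closure of a compatible set under sums and products is
compatible.
\end{enumerate}\end{lemma}
\begin{proof}~\begin{enumerate}
\item This is clear for the sum. To see that $(ab)_{ij}$ commutes with $c_{kl}$,
write it as $[a_{im},b_{mj}]$ with $m\notin\{i,j,k,l\}$.

\item By Point~\ref{i:perp}, the relation $\perp$ holds between any two of $a,b,c$
and their pairwise sums and products. We use the identities
$[gh,z]=g[h,z]g^{-1}[g,z]$ and $[z,gh]=[z,g]\,g[z,h]g^{-1}$. As $(bc)_{ik}$
commutes with $a_{ij}$, $a_{jk}$ and $(ac)_{ik}$, they give
\[[(a+b)_{ij},c_{jk}]=(ac)_{ik}(bc)_{ik}=[c_{ij},(a+b)_{jk}].\]
This settles the sum.

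For the product, let $i,j,k,l$ be distinct. The element $a_{ij}$ commutes with
$c_{kl}$, and $(bc)_{jl}$ commutes with $(ab)_{ik}$ and with $c_{kl}$. Hence
\[a_{ij}(bc)_{jl}a_{ij}^{-1}=[(ab)_{ik}b_{jk},c_{kl}]
=(bc)_{jl}\,[(ab)_{ik},c_{kl}],\]
and therefore
\[[a_{ij},(bc)_{jl}]=[(ab)_{ik},c_{kl}].\]
The left side does not involve $k$, the right side does not involve $j$, and
three indices lie outside $\{i,l\}$. So the common value depends only on $(i,l)$;
call it $\langle a,b,c\rangle_{il}$. The same holds for every ordering of $a,b,c$.
Since $ab=ba$ and $bc=cb$, this expression is symmetric in its three arguments.
Thus
\[[(ab)_{ik},c_{kl}]=\langle a,b,c\rangle_{il}=\langle c,a,b\rangle_{il}
=[c_{ij},(ab)_{jl}],\]
which gives compatibility and associativity.

\item Let $a,b$ be in the set, and let $e$ be $a+b$ or $ab$. By
Point~\ref{i:three}, $e$ is compatible with every member of the set. Then
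$e\perp e$ by Point~\ref{i:perp}, and Point~\ref{i:three} with $c=e$ shows that
$e$ is compatible with itself. We conclude by induction.
\qed\end{enumerate}\end{proof}

\begin{theorem}\label{t:fp}
If $U$ is a nonempty triangular SFT, then $G(U,\SL_5(\F))$ is finitely presented.
\end{theorem}
\begin{proof}
Write $U\subset L_{a_1}\times\dots\times L_{a_m}$, $G=G(U,\SL_5(\F))$ and
$R=C(U,\F)$.

\smallskip\emph{The ring $R$.} Let $\xi^\ell_v\in R$ read layer $\ell$ at the cell
$v$. As $U$ is an SFT, it is the set of common zeros of the translates of finitely
many polynomials $p_1,\dots,p_h$ in these variables. We include among them the
three-term relations of the layers. The quotient of the polynomial ring over $\F$
by these translates and by the relations $(\xi^\ell_v)^2=\xi^\ell_v$ is a Boolean
ring with Stone space $U$. It is therefore equal to $R$.

Next, $\St_5(R)\cong C(U,\SL_5(\F))$. Indeed, if $fg=0$, then $x_{ij}(f)$ commutes
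with every $x_{kl}(g)$. This is read in the relations, except for $(k,l)=(j,i)$,
where it follows from $x_{ji}(g)=[x_{jk'}(g),x_{k'i}(g)]$ with $k'\notin\{i,j\}$.
Hence $\St_5(\F^N)$ is a quotient of $\St_5(\F)^N\cong\SL_5(\F)^N$. It also maps
onto this finite group, so the two are isomorphic. Finally, $R$ is an increasing
union of subrings $\F^N$.

\smallskip\emph{A constant.} Let $T_a=\{(0,0),(a,0),(0,1)\}$. For
$z\in\mathbb R^2$, let $\gamma_a(z)\ge0$ be the gap between the two smallest of
the three numbers $\langle z,p\rangle$, $p\in T_a$. This function is continuous
and positively homogeneous. It vanishes only on the rays spanned by $(1,0)$,
$(0,1)$ and $(-1,-a)$. No two of these rays are opposite, even for different
values of $a$. By compactness of the circle, there is $\varepsilon>0$ such that
\begin{equation}\label{e:gap}
\max\big(\gamma_{a_\ell}(z),\gamma_{a_{\ell'}}(-z)\big)\ge\varepsilon|z|
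\qquad\text{for all }z,\ell,\ell',
\end{equation}
where $|\cdot|$ is the Euclidean norm. Let $\Delta$ be the largest diameter of the
$T_{a_\ell}$. Choose $D\ge\max(\Delta,\Delta^2/2\varepsilon)$ such that
$p_1,\dots,p_h$ only involve cells with $|v|\le D$.

\smallskip\emph{The presentation.} Let $\Gamma$ be generated by
$\theta_1,\theta_2$ and by the entries of families $\one,\xi^1,\dots,\xi^m$. Write
$\theta^v=\theta_1^{v_1}\theta_2^{v_2}$, and let $\xi^\ell_v$ now denote the
family $\theta^v\xi^\ell\theta^{-v}$. The relations state that:
\begin{enumerate}
\item $\theta_1$ and $\theta_2$ commute with each other and with the entries of
$\one$;
\item the set $\{\one\}\cup\{\xi^\ell_v\mid|v|\le D,\ \ell\le m\}$ is compatible;
\item $\one+\one=\zero$, $\one\one=\one$, $\one\xi^\ell=\xi^\ell$,
$\xi^\ell\xi^\ell=\xi^\ell$, and $p_1,\dots,p_h$ evaluate to $\zero$.
\end{enumerate}
The last item makes sense by Lemma~\ref{l:ring}, and there are finitely many
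relations in all. They hold in $G$ when each $f\in R$ is interpreted as the family
of elementary matrices with off-diagonal entry $f$. This gives a homomorphism
$\Gamma\to G$. It is onto, because the $\xi^\ell_v$ generate $R$ as a unital ring.

\smallskip\emph{All the generating families are compatible.} By conjugation,
$\one$ is compatible with every $\xi^\ell_v$. We show that $\xi^\ell_v$ and
$\xi^{\ell'}_w$ are compatible, by induction on the integer $|z|^2$, where
$z=w-v$. For $|z|\le D$, this is a conjugate of a relation. Let $|z|>D$.
By~\eqref{e:gap}, exchanging the two families if necessary, we may assume that
$\gamma_{a_\ell}(z)\ge\varepsilon|z|$. Let $p$ minimize $\langle z,\cdot\rangle$
on $T_{a_\ell}$, and let $p',p''$ be the other two points. We have
$\xi^\ell+\xi^\ell=(\one+\one)\xi^\ell=\zero$, so a conjugate of the three-term
relation gives
\[\xi^\ell_v=\xi^\ell_{v+p'-p}+\xi^\ell_{v+p''-p}.\]
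Now $|z-(p'-p)|^2\le|z|^2-2\varepsilon|z|+\Delta^2<|z|^2$, and likewise for $p''$.
By induction, both summands are compatible with $\xi^{\ell'}_w$. They are also
compatible with each other, since $\Delta\le D$. Point~\ref{i:three} of
Lemma~\ref{l:ring} completes the induction.

\smallskip\emph{The inverse map.} By Lemma~\ref{l:ring} and the relations, the
closure of $\one$ and the $\xi^\ell_v$ under sums and products is a compatible
set, and a commutative ring with unit $\one$ in which the defining relations of
$R$ hold. So each $f\in R$ determines a family $(f_{ij})$ in $\Gamma$. The map
$x_{ij}(f)\mapsto f_{ij}$ respects the Steinberg relations and is
$\Z^2$-equivariant. It thus defines a homomorphism
$G\cong\St_5(R)\rtimes\Z^2\to\Gamma$. The composite $\Gamma\to G\to\Gamma$ fixes
the generators, so $\Gamma\to G$ is injective.
\qed\end{proof}

\subsection{Computing in triangular subshifts}
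Planes are not available in a triangular SFT. A single line can nevertheless be
marked by a nonlinear condition on three layers.

\begin{lemma}\label{l:marker}
There are three configurations of $L_1$ whose cellwise product is the indicator of
the row $j=0$. The same holds for the column $i=0$.
\end{lemma}
\begin{proof}
For a $2$-adic integer $z$, let $x^z_{(i,-j)}=\binom{i+z}{j}\bmod2$ for $j\ge0$,
and let $x^z$ vanish above row $0$. Row $0$ is filled with $1$s, and $x^z\in L_1$
by Pascal's rule. Take $z=-\frac13,0,\frac13$.

Suppose that the three configurations equal $1$ at $(i,-j)$, with $j\ge1$. Choose
$k$ such that the binary digit of weight $2^k$ in $j$ is $1$. By Lucas's theorem,
the same digit is $1$ in $i-\frac13$, $i$ and $i+\frac13$. Their residues
$\alpha,\beta,\gamma$ modulo $2^{k+1}$ thus lie in $[2^k,2^{k+1})$. The integer
$\alpha+\gamma-2\beta$ is a multiple of $2^{k+1}$ of absolute value less than
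$2^{k+1}$, so it is zero. Hence $e=\beta-\alpha$ satisfies
$|2e|=|\gamma-\alpha|\le2^k-1$, and so $|3e-1|<2^{k+1}$. But
$3e\equiv1\pmod{2^{k+1}}$, which forces $3e=1$, a contradiction.

For the column, note that $L_1$ is invariant under exchanging the coordinates.
\qed\end{proof}

\begin{theorem}\label{t:tri}
For every computably enumerable $S\subset\N$, there is a nonempty triangular SFT
to whose colanguage $S$ is many-one-reducible.
\end{theorem}
\begin{proof}
Take the Conway system of Lemma~\ref{l:conway}. The SFT has the following layers:
\begin{itemize}
\item six marker layers in $L_1$;
\item a layer $u^q\in L_1$ for each $q\in Q$;
\item a layer $x^{q,b}\in L_P$ for each $q\in Q$ and $0\le b<P$;
\item a layer $y^{q,b}\in L_a$ whenever $\tau(q,b)=(q',a)$.
\end{itemize}
A cell is \dfn{h-marked} if the first three marker layers equal $1$ there, and
\dfn{v-marked} if the last three do. We impose three local rules.
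\begin{enumerate}
\item The horizontal neighbors of an h-marked cell are h-marked. The vertical
neighbors of a v-marked cell are v-marked.
\item At an h-marked cell $(i,j)$, we have $x^{q,b}_{(i,j)}=u^q_{(i+b,j)}$ and, if
$\tau(q,b)=(q',a)$, also $y^{q,b}_{(i,j)}=u^{q'}_{(i+ab/P,j)}$.
\item At a v-marked cell, $x^{q,b}$ equals $y^{q,b}$ if $\tau(q,b)$ is defined,
and equals $0$ otherwise.
\end{enumerate}
The zero configuration obeys them. Let $C_N$ be the cylinder in which the origin
has both marks and $u^{q_0}_{(N,0)}=1$. We show that $C_N$ is empty exactly when
the run from $(q_0,N)$ is finite; taking $N=2^k$ then gives the reduction.

For $x\in L_a$ and $j\ge0$, we have
$x_{(0,j)}=\sum_{k\le j}\binom jk x_{(ak,0)}$. This transformation is
unitriangular and does not depend on $a$. Suppose that row $0$ is h-marked and
that the second rule holds there, and put $f(q,N)=u^q_{(N,0)}$. Then the third
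rule at the cells $(0,j)$, $j\ge0$, is equivalent to the following equations, for
all $q$, $b$ and $k\ge0$:
\begin{equation}\label{e:run}
f(q,Pk+b)=\begin{cases}
f\big(q',a(Pk+b)/P\big)&\text{if }\tau(q,b)=(q',a),\\
0&\text{if }\tau(q,b)\text{ is undefined.}
\end{cases}
\end{equation}
In a configuration of $C_N$, row $0$ and column $0$ are entirely marked,
so~\eqref{e:run} holds and $f(q_0,N)=1$. The run from $(q_0,N)$ is then infinite.

Conversely, let $f(q,N)=1$ if $N\ge1$ and the run from $(q,N)$ is infinite, and
let $f(q,N)=0$ otherwise. This function satisfies~\eqref{e:run}. Use
Lemma~\ref{l:marker} to h-mark exactly row $0$ and to v-mark exactly column $0$.
Fill row $0$ of the other layers according to $f$ and to the second rule. Any row
$0$ extends to a configuration of $L_a$ that vanishes at $(0,j)$ for all $j<0$:
the rows above are forced, and each row below can be solved for with a free value
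at $i=0$. Extend every non-marker layer in this way. All the rules then hold, and
the configuration lies in $C_N$ whenever the run from $(q_0,N)$ is infinite.
\qed\end{proof}

\begin{corollary}\label{c:fp}~\begin{enumerate}
\item There is a 3D SFT $X$ such that $\Aut(X)$ is finitely presented and has a
$\Sigma^0_1$-complete word problem.
\item There is a 2D SFT whose automorphism group has a finitely presented subgroup
with a $\Sigma^0_1$-complete word problem.
\end{enumerate}\end{corollary}
\begin{proof}
Let $U$ be given by Theorem~\ref{t:tri} for a $\Sigma^0_1$-complete set $S$, and
let $A=\SL_5(\F)$, which is perfect. The group $G(U,A)$ is finitely presented by
Theorem~\ref{t:fp}, so its word problem is computably enumerable. By
Lemma~\ref{l:wp}, this problem is $\Sigma^0_1$-complete.
\begin{enumerate}
\item By Point~\ref{i:sft} of Remark~\ref{r:check}, Theorem~\ref{t:real} applies
to $U$. It gives $\Aut(X)\cong\Z^3\times G(U,A)$.
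\item As in~\cite{gjkv}, use the SFT $U\times A^{\Z^2}$. Let $\alpha\in C(U,A)$
send $(u,x)$ to $\big(u,(\alpha(\sigma^vu)x_v)_v\big)$, and let $\Z^2$ shift the
second layer only. This defines a faithful action of $G(U,A)$ by automorphisms.
\qed\end{enumerate}\end{proof}

Both corollaries extend to all higher dimensions. Indeed, making a checkable
subshift constant along a new direction keeps it checkable, and multiplies
$G(U,A)$ by $\Z$. All the groups we obtain are extensions of a locally finite
group by an abelian one, and are thus amenable.

Several questions remain. We do not know whether the whole automorphism group of a
2D SFT can be finitely presented with undecidable word problem. Nor do we obtain
every computably enumerable degree with finitely presented groups, because we have
no upper bound on the complexity of the language of the marker layers in
Theorem~\ref{t:tri}. It would also be interesting to know whether every effective
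subshift over $\Z$ is checkable. Finally, our SFTs are not irreducible, and the
question of~\cite{gjkv} about natural classes of SFTs is not addressed here.

\end{document}
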